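\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{The range of independence of the branch lengths\\ of the Kingman coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The length of order $r$ of Kingman's $n$-coalescent is the total length of the branches with $r$ leaves below them. Any fixed number of these lengths are known to be asymptotically independent. We determine how far this independence extends: the lengths of orders $1,\dots,s$ can be approximated in total variation by independent random variables if and only if $s=o(n^{7/16}(\log n)^{3/16})$. The approximating variables have explicit compound Poisson laws. This yields an asymptotic sampling formula for the site frequency spectrum which holds uniformly in the mutation rate. At the threshold, independence is destroyed by triples of exceptionally long branches of orders $a$, $b$ and $a+b$.
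\end{abstract}

\section{Introduction and main result}

Kingman's $n$-coalescent \cite{Ki} is the standard model for the genealogy of $n$ individuals sampled from a large neutral population. It is a Markov process on the partitions of $\{1,\dots,n\}$ which starts from singletons and in which every pair of blocks merges at rate 1. Each block other than the final one corresponds to a branch of the genealogical tree. The \emph{order} of the branch is the size of the block, and its length is the time for which the block exists. If $W_r(t)$ is the number of blocks of size $r$ at time $t$, the \emph{length of order} $r<n$ is
\[
\LL^{n,r}=\int W_r(t)\,dt .
\]

The means and covariances of these lengths follow from the work of Fu \cite{Fu}; in particular $\E(\LL^{n,r})=2/r$. Janson and Kersting \cite{JK} proved that $\LL^{n,1}$ is asymptotically normal. Dahmer and Kersting \cite{DK} showed that for fixed $s$ the variables $\sqrt{n/(4\log n)}\,(\LL^{n,r}-2/r)$, $r\le s$, converge in distribution to independent standard normal variables. Joint limit laws for a fixed number of orders have since been obtained by Birkner et al.\ \cite{BDDK} for Beta-coalescents and by Schweinsberg and Shuai \cite{SS} for birth and death processes. See \cite{KW} for a survey.

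These results do not describe the joint law of a growing number of orders. For the allele frequency spectrum such a description is classical. Arratia, Barbour and Tavar\'e \cite{ABT} proved that, for a fixed mutation rate, its first $s$ entries are close in total variation to independent Poisson variables when $s=o(n)$. Their work rests on the Ewens sampling formula, which has no known counterpart for branch lengths. Our main result gives the total variation approximation for the branch lengths, together with its exact range of validity.

Define finite measures $\nu_r$ on $(0,\infty)$ by $\nu_1(x,\infty)=n(1+nx/2)^{-2}$ and
\begin{equation}\label{nu}
\nu_r(x,\infty)=n(r-1)\int_0^1\frac{u^2(1-u)^{r-2}}{(1+nux/2)^2}\,du,\qquad r\ge2 .
\end{equation}
The measure $\nu_r$ has mass $2n/(r(r+1))$, first moment $2/r$, and a density bounded by $8/(nx^3)$. Let $Z^{n,1},Z^{n,2},\dots$ be independent, where $Z^{n,r}$ is the sum of the points of a Poisson process with intensity $\nu_r$.

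\begin{theorem}
Let $s=s_n\in\{1,\dots,n-1\}$ and put
\[
s^*_n=n^{7/16}(\log n)^{3/16}.
\]
Then the following holds as $n\to\infty$.
\begin{itemize}
\item[(i)] If $s/s_n^*\to0$, then
$\dtv\bigl((\LL^{n,1},\dots,\LL^{n,s}),(Z^{n,1},\dots,Z^{n,s})\bigr)\to0$.
\item[(ii)] If $\liminf s/s_n^*>0$, then the total variation distance between the law of $(\LL^{n,1},\dots,\LL^{n,s})$ and the set of all product measures on $\R^s$ has a positive lower limit. If $s/s^*_n\to\infty$, this distance tends to $1$.
\end{itemize}
\end{theorem}

One might have expected the threshold $\sqrt n$, where the number of branches of a given order changes from normal to Poisson behaviour; see Holmgren and Janson \cite{HJ}. The following heuristic explains the smaller exponent. The bulk of the law of $\LL^{n,r}$ has width $\sigma\asymp\sqrt{\log n/n}$. A branch of order $r$ and length about $X\gg\sigma$ occurs with probability about $1/(nX^2)$, and its length can be read off from $\LL^{n,r}$. If two such branches of orders $a$ and $b$ merge with each other, then $\LL^{n,a}$ and $\LL^{n,b}$ exceed their means by the same amount, up to an error $\sigma$, and $\LL^{n,a+b}$ is large as well. Among the orders up to $s$ this happens about $s^2/(n^2X^3)$ times. For independent lengths the same pattern appears by accident about $s^2\sigma/(n^3X^7)$ times. Both numbers are of order one when $X=(s/n)^{2/3}$ and $s=s_n^*$.

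Most of the proof consists in showing that no other dependence can be detected earlier. We cut the tree at a time $T$ slightly smaller than $n^{-1/2}$. Branches that live beyond $T$ add nearly independent noise to the different orders (Section 3). Before $T$ the orders interact strongly. There we compare the coalescent with a system of independent particles by an interpolation of Lindeberg--Trotter type, and the noise lets us add the errors of different orders in $\ell^2$ rather than in $\ell^1$ (Section 4). After $T$ the small blocks interact only within short runs. This gives a compound Poisson approximation with dependent coordinates, valid up to $s=n^{1/2-\varepsilon}$ (Section 5), from which both parts of the theorem are derived (Section 6). The description of a tree by the heights of the gaps between neighbours is that of the coalescent point process \cite{Po}, applied to branch lengths in \cite{SS}. Bounding the total variation norm of a convolution by orthogonality in $L^2$ is a known device; see Roos \cite{Ro}.

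The lengths are observed through mutations. In the infinitely many sites model these fall on the branches at rate $\theta/2$, and $M_r(n)$ denotes the number of mutations carried by exactly $r$ individuals. Given the tree, the entries $M_r(n)$ of this site frequency spectrum are independent and Poisson with means $\theta\LL^{n,r}/2$. For a long nonrecombining sequence $\theta$ is large, and the randomness of the lengths cannot be ignored. The next result holds however $\theta$ depends on $n$.

\begin{corollary}
Let $M_1^*,\dots,M^*_s$ be independent with generating functions
\[
\E\bigl(z^{M_r^*}\bigr)=\exp\Bigl(-\int\bigl(1-e^{-\theta(1-z)x/2}\bigr)\,\nu_r(dx)\Bigr).
\]
Then $\sup_{\theta>0}\dtv\bigl((M_r(n))_{r\le s},(M_r^*)_{r\le s}\bigr)\to0$ if and only if $s/s_n^*\to0$.
\end{corollary}

Indeed, the two vectors arise from $(\LL^{n,r})_{r\le s}$ and $(Z^{n,r})_{r\le s}$ by the same Poisson kernel, so the supremum is at most the distance in (i). Multiplied by $2/\theta$, they converge in distribution to these vectors as $\theta\to\infty$ with $n$ fixed. By lower semicontinuity the supremum therefore equals the distance in (i).

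\begin{remark}
For fixed $r$ the density of $\nu_r$ is asymptotic to $8/(nx^3)$ as $nx\to\infty$. The points below $n^{-1/2}(\log n)^{1/4}$ thus contribute a variance asymptotic to $4\log n/n$. Larger points occur with vanishing probability and contribute $o(n^{-1/2})$ to the mean. Hence (i) and Lindeberg's theorem give back the results of \cite{JK,DK}, which our proof does not use.
\end{remark}

\begin{notation}
We write $\LL$ and $Z$ for the two vectors in (i). In Sections 2--5 we assume $n^{1/4}\le s\le n^{1/2-\varepsilon}$ for some $\varepsilon>0$, and $\delta>0$ is a fixed number, sufficiently small in terms of $\varepsilon$. All estimates are for large $n$. The letter $c$ stands for positive constants that may depend on $\delta$. We write $x\prec y$ if $|x|\le n^{C\delta}y$ with an absolute constant $C$, so that $\prec$ absorbs constants and powers of $\log n$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$, uniformly in the time and the orders involved. The total variation norm of a signed measure is $\|\cdot\|$, and $\|\cdot\|_2$ is the Euclidean norm of a vector, matrix or array.
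\end{notation}

\section{Estimates for the block numbers}

From now on we start the clock at $t_0=2/n$. For $t\ge t_0$ put
\[
k=\frac2t,\qquad u=\frac{t_0}t,\qquad w=ku=\frac{k^2}n,\qquad w_a=w(1-u)^{a-1},\qquad \beta_r=\frac12\sum_{a+b=r}w_aw_b .
\]
This is the classical solution of Smoluchowski's equation with constant kernel \cite{Al}. It satisfies
\begin{equation}\label{smol}
\dot w_r=\beta_r-kw_r,\qquad \sum_a w_a=k,\qquad u\sum_{b\ge a}w_b=w_a .
\end{equation}

The \emph{free system} starts at time $t_0$ with a Poisson$(n)$ number of particles of size 1. Particles of size $r$ are born at rate $\beta_r(t)$, and each particle dies at rate $k(t)$, all independently. A particle survives from $t$ to $t'$ with probability $(t/t')^2$. The number of size $r$ alive at time $t$ is Poisson with mean $w_r(t)$. Substituting $u$ for $t$ in $\int\beta_r(t)(1+x/t)^{-2}dt$ shows that the lifetimes of size $r$ form a Poisson process with intensity $\nu_r$. Thus $Z$ is the vector of total lifetimes in the free system.

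Let
\[
T=2n^{-1/2-\delta}.
\]
For $t\le T$ we have $k\ge n^{1/2+\delta}$ and $w\ge n^{2\delta}$. Moreover $w_r(T)\sim n^{2\delta}$ uniformly in $r\le s$. In the coalescent write $K=\sum_aW_a$ and $\xi_a=W_a-w_a$.

\begin{lemma}\label{regular}
For each $t\in[t_0,T]$, outside an event of negligible probability, we have for all $a\ge 1$ and $r\le s$
\begin{gather*}
W_a=0\ \text{ if }a>n^\delta/u,\qquad |\xi_a|\le n^{\delta/2}\sqrt w,\\
\sum_{b\ge a}\xi_b\prec\sqrt k,\qquad \sum_{b\le s}\xi_b\prec\sqrt{sw},\qquad \sum_{b<r}\xi_b\xi_{r-b}\prec w\sqrt r .
\end{gather*}
The bound $K-k\prec\sqrt k$ holds in the same sense for all $t\in[t_0,1]$.
\end{lemma}

A state satisfying these bounds is called \emph{regular}.

\begin{proof}
Let $\pi_t(W)=\prod_ae^{-w_a}w_a^{W_a}/W_a!$, and let $\mathcal G^*$ be the forward generator of $W(t)$ on the finite set $\{\sum_aaW_a=n\}$. Summing over the mergers that lead into $W$, and using \eqref{smol}, we get for $t>t_0$
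\[
\frac{\mathcal G^*\pi_t}{\pi_t}=\sum_r\frac{W_r\beta_r}{w_r}-\binom K2,\qquad
\frac{\dot\pi_t}{\pi_t}=\sum_r\frac{W_r\beta_r}{w_r}-kK+\frac{k^2}2 .
\]
The difference is $K/2-(K-k)^2/2\le 1/t+1/8$. The initial state has $\pi_{t_0}$-mass $e^{-n}n^n/n!\ge1/(3\sqrt n)$. The comparison principle for the forward equation gives
\[
\PP(W(t)=\cdot)\le3\sqrt n\,e^{1/8}(t/t_0)\,\pi_t\le n^2\pi_t,\qquad t\le1 .
\]
It therefore suffices to prove the claims for independent Poisson variables $W_a$.

The first claim follows from $\sum_{a>n^\delta/u}w_a\le ke^{1-n^\delta}$. For every fixed $j$, the $L^j$ norms of the other four expressions are at most constant multiples of $\sqrt w$, $\sqrt k$, $\sqrt{sw}$ and $w\sqrt r$. The first three are centred Poisson variables. For the last one, apply Rosenthal's inequality to the independent centred terms $\xi_b\xi_{r-b}$, $b<r/2$, and bound $\xi_{r/2}^2$ separately. Markov's inequality and a union bound over polynomially many indices complete the proof.
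\end{proof}

\section{The smoothing}

At time $T$ we toss a fair coin for each block of size at most $s$. On heads the block receives an independent residual lifetime with law
\[
\lambda(dx)=2T^2(T+x)^{-3}dx,\qquad x>0 .
\]
On tails it is only counted. The \emph{record} of order $r$ is an element of $G=\R\times\mathbb Z$. Its first entry is $Y_r(T)$ plus the residual lifetimes of order $r$, where $Y_r(t)=\int_{t_0}^tW_r$. Its second entry is the number of counted blocks of size $r$. Let $V\in G^s$ be the vector of records, and let $V^*$ be defined in the same way from the free system.

We write convolution as multiplication and identify $\R$ with $\R\times\{0\}$. The point mass at $x$ is $S_x$, with $S_0=1$, and $\partial=\frac d{dx}S_x|_{x=0}$. A free particle alive at time $t\le T$ makes a further contribution to its record. With $\tau=t/T$, this contribution has law
\begin{equation}\label{kappa}
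\kappa_t=\int_0^{T-t}S_x\,\frac{2t^2\,dx}{(t+x)^3}+\tau^2S_{T-t}\kappa_T,\qquad \kappa_T=\tfrac12\lambda+\tfrac12S_{(0,1)} .
\end{equation}

Let $\mu$ be a probability measure on $G$ or $\R$, and write $\boldsymbol\mu=\mu^{\otimes s}$. If $O$ is a combination of signed measures and $\partial$, then $O_r$ denotes $O$ acting on coordinate $r$. We put
\[
|O|_\mu=\Bigl\|\frac{d(O\mu)}{d\mu}\Bigr\|_{L^2(\mu)} .
\]
By Jensen's inequality $|OO'|_{\mu\mu'}\le|O|_\mu|O'|_{\mu'}$, and in particular $|O|_{\mu\mu'}\le|O|_\mu$.

\begin{lemma}\label{bessel}
For $\mathbf r\in\{1,\dots,s\}^j$ let $g_{\mathbf r}\in L^2(\mu^{\otimes j})$ have mean zero in each argument. Let $\Psi_{\mathbf r}$ be the image of the measure $g_{\mathbf r}(z^1_{r_1},\dots,z^j_{r_j})\,\boldsymbol\mu(dz^1)\cdots\boldsymbol\mu(dz^j)$ under the map $z^1+\dots+z^j$. Then $\|\sum_{\mathbf r}\Psi_{\mathbf r}\|^2\le\sum_{\mathbf r}\|g_{\mathbf r}\|_{L^2}^2$. In particular, if $O^1\mu,\dots,O^j\mu$ have total mass zero, then for every array $(x_{\mathbf r})$
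\begin{equation}\label{bes}
\Bigl\|\sum_{\mathbf r}x_{\mathbf r}\,O^1_{r_1}\cdots O^j_{r_j}\,\boldsymbol\mu^j\Bigr\|\le\|x\|_2\prod_{i=1}^j|O^i|_\mu .
\end{equation}
\end{lemma}

\begin{proof}
If $r_i\ne r_i'$, the variable $z^i_{r_i}$ occurs in the density for $\mathbf r$ but not in the one for $\mathbf r'$. The densities are therefore orthogonal. The $L^1$ norm of their sum is at most its $L^2$ norm, and taking images does not increase $\|\cdot\|$.
\end{proof}

We say that a probability measure $\mu$ \emph{contains} $\mu'$ if $\|\mu-\mu'\mu''\|$ is negligible for some probability measure $\mu''$. Put $j_0=\lceil20/\delta\rceil$, $J=4j_0$ and $m_0=\lfloor n^{2\delta}/4\rfloor$. For a constant $c_0>0$ let
\[
\sigma^2=c_0\frac{\log n}n,\qquad m=\lceil c_0n^{2\delta}\rceil,\qquad \gamma=N(0,\sigma^2),\qquad q=\gamma\lambda^m,\qquad \eta=q\otimes\mathrm{Poi}(\lceil n^\delta\rceil).
\]
Note that $T\le\sigma$. We use the letters $\gamma,\lambda,q$ also for the densities.

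\begin{lemma}\label{noise}
If $c_0$ is small enough, then $\kappa_T^{m_0}$ contains $\eta^J$ and $\lambda^{m_0}$ contains $q^J$.
\end{lemma}

\begin{proof}
If $\mu\ge\alpha\mu'$, a variable with law $\mu$ may be drawn from $\mu'$ with probability $\alpha$. By Chernoff's bound, $\mu^N$ then contains $(\mu')^{\lfloor\alpha N/2\rfloor}$ whenever $\alpha N$ exceeds a positive power of $n$. We split the $m_0$ factors into three groups of nearly equal size and use this observation repeatedly.

The first group contains $\lambda^{Jm}$, since $\kappa_T\ge\lambda/2$.

For the second group note that $\lambda\ge c\sum_i4^{-i}\,\mathrm{Unif}[2^iT,2^{i+1}T]$, where $0\le i\le\frac\delta2\log_2n$. So this group contains, simultaneously for all such $i$, at least $cm_04^{-i}\ge cn^\delta$ uniform variables of type $i$. Add them in batches of size $l=2\lceil n^{\delta/2}\rceil$. We use Richter's local limit theorem \cite{Ri}: for i.i.d.\ bounded variables with a bounded continuous density, the ratio of the density of the standardised sum of $l$ terms to the normal density tends to 1 uniformly for $|x|=o(l^{1/6})$. Applied to sums of pairs, it shows that with probability $1/2$ a batch may be drawn from the normal law with the same mean and variance, truncated at $l^{1/7}$ standard deviations. The truncation has a negligible effect. Each type thus supplies a normal factor of variance at least $cm_0T^2\ge c/n$, and together the types supply $\gamma^J$. This proves the claim for $\lambda^{m_0}$ as well.

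For the third group, $\kappa_T^2\ge c\,\mathrm{Unif}[T,2T]\otimes\mathrm{Bin}(1,\frac12)$ supplies $cm_0$ fair Bernoulli variables in the second entry. Take $l=\lfloor\frac\delta2\log_2n\rfloor$. The law $\mathrm{Bin}(l,\frac12)$ dominates $2^{-l}$ times any law on $\{0,\dots,l\}$. We choose $\mathrm{Poi}(1)$ conditioned on this set, which differs from $\mathrm{Poi}(1)$ by the negligible amount $O(1/l!)$. We obtain $cm_02^{-l}/l\ge J\lceil n^\delta\rceil$ Poisson factors.
\end{proof}

We fix such a $c_0$. The next two lemmas measure the effect on this noise of a long branch and of a single particle.

\begin{lemma}\label{ratio}
For $x\ge0$ let $\psi_x(y)=q(y-x)/q(y)$. Then $\psi_x\le(1+x/T)^3$. For $X\ge X_0:=n^{-1/2+5\delta}$,
\begin{equation}\label{sharp}
\sup_{0\le x\le X}\psi_x\le\frac{cnX^3}\sigma,\qquad \int_0^X\psi_x\,dx\le cnX^3 .
\end{equation}
\end{lemma}

\begin{proof}
The inequality $S_x\lambda\le(1+x/T)^3\lambda$ is preserved by convolution, which gives the first claim.

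Let $y_0=n^{-1/2+2\delta}$. We claim that
\begin{equation}\label{tails}
\frac1{cny^3}\le q(y)\le\frac{cn^{6\delta}}{ny^3},\qquad y\ge y_0 .
\end{equation}
The law $\lambda$ has mean $T$, and $mT+\sigma=o(y_0)$. So with probability at least $1/2$, any given $m-1$ of the $\lambda$-summands add up to at most $y/4$ and the normal summand lies in $[-y/4,y/4]$. If the total is $y$, the remaining summand is then the largest and lies in $[y/2,5y/4]$. Hence $q(y)\ge\frac m2\lambda(5y/4)$, which is the lower bound. Conversely, the normal summand is at least $y/2$ or another summand is at least $y/(2m)$. So $q(y)\le\gamma(y/2)+m\lambda(y/(2m))$, which is the upper bound.

For $y_0\le y\le2X$, \eqref{sharp} follows from \eqref{tails}, $q\le1/\sigma$ and $\int q=1$. For $y>2X$ and $x\le X$, \eqref{tails} gives $\psi_x(y)\le cn^{6\delta}$. For $y<y_0$ we have $\psi_x(y)\le(1+y_0/T)^3\le n^{9\delta}$, by the first claim and because $q$ increases on $(-\infty,0]$. These two bounds suffice, since $nX^2\ge n^{10\delta}$ and $X\ge\sigma$.
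\end{proof}

\begin{lemma}\label{particle}
For $t\in[t_0,T]$ let $D=\kappa_t-1$, $E=\sum_{1\le i<j_0}(-D)^i$ and $\mu=\eta^{j_0}$. Then
\begin{gather}
|t\partial|_\mu+|D|_\mu+|E|_\mu\le c\tau,\qquad |D-t\partial|_\mu+|E+t\partial|_\mu\prec\tau^2,\label{norms}\\
\|D\eta\|\le t/\sigma+\tau^2n^{-\delta/2},\qquad \|(\kappa_t(1+E)-1)\mu\|\le cn^{-10}.\label{inverse}
\end{gather}
\end{lemma}

\begin{proof}
We have $|\partial|_\gamma=1/\sigma\le1/T$. For $0\le x\le T$,
\[
|S_x-1-x\partial|_\gamma^2=e^{x^2/\sigma^2}-1-x^2/\sigma^2\le(x/T)^4 .
\]
The density $f(x)=2t^2/(t+x)^3$ has mean $t$, so by \eqref{kappa}
\[
D-t\partial=\int_0^{T-t}(S_x-1-x\partial)f(x)\,dx+\tau^2(S_{T-t}\kappa_T-1)-\Bigl(\int_{T-t}^\infty xf(x)\,dx\Bigr)\partial .
\]
In the norm $|\cdot|_\eta$ the first term is at most $2\tau^2\log(1/\tau)$ and the third at most $2\tau^2$. The second is at most $c\tau^2$, because $S_{T-t}\lambda\le8\lambda$, $\lambda^2\le16\lambda$ and $|S_{(0,1)}|_\eta^2\le2$. Thus $|D-t\partial|_\eta\le c\tau^2(1+\log(1/\tau))$ and $|D|_\eta\le c\tau$. Since $|D^i|_\mu\le|D|_\eta^i$, this gives \eqref{norms}.

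The first bound in \eqref{inverse} follows by averaging $\|(S_{(x,i)}-1)\eta\|\le x/\sigma+in^{-\delta/2}$ with respect to $\kappa_t$. It implies $\|D\eta\|\le2n^{-\delta/2}$. The second bound now follows from $\kappa_t(1+E)-1=-(-D)^{j_0}$.
\end{proof}

In the presence of the noise, multiplication by $1+D$ thus adds a particle, and multiplication by $1+E$ removes one.

\section{The interpolation}

\begin{prop}\label{early}
As $n\to\infty$, $\dtv(V,V^*)\to0$.
\end{prop}

We run the coalescent up to time $t$ and the free system afterwards, and differentiate in $t$. Two corrections are needed. The first one removes the drift that is linear in $\xi$. It is the vector $\ell_t\in\R^s$ with entries
\[
\ell_t(r)=-t_0\sum_{a\ge r}\xi_a .
\]
When blocks of sizes $a$ and $b$ merge, $\ell_t$ jumps by the vector $v_{ab}$ with entries
\[
v_{ab}(r)=t_0\bigl(1_{\{r\le a\}}+1_{\{r\le b\}}-1_{\{r\le a+b\}}\bigr).
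\]
Between mergers $\dot\ell_t=-\frac12\sum_{a,b}w_aw_bv_{ab}$, by \eqref{smol}. Note that $|v_{ab}(r)|\le ut$, and that $v_{ab}(r)=0$ for $r>a+b$.

The second correction accounts for the covariances. With the convention $z_a=0$ for $a>s$, define the symmetric $s\times s$ matrix $C_t$ by
\begin{equation}\label{C}
z^\top C_tz=\sum_{a,b\ge1}w_aw_b\Bigl\{t^2(z_az_b-z_az_{a+b}-z_bz_{a+b})+t(z_{a+b}-z_a-z_b)\langle v_{ab},z\rangle+\tfrac12\langle v_{ab},z\rangle^2\Bigr\}.
\end{equation}
Let $\Gamma_t$ be the centred normal law on $\R^s$ with covariance matrix
\[
\Sigma_t=n^{-4}\,\mathrm{Id}+\int_{t_0}^T(C_{t'}^2)^{1/2}\,dt'+\int_t^TC_{t'}\,dt'\ \ge\ n^{-4}\,\mathrm{Id}.
\]

\begin{lemma}\label{gauss}
Uniformly in $t\in[t_0,T]$ we have $\|(\Gamma_t-1)\boldsymbol\eta^2\|\le c/\sqrt{\log n}$.
\end{lemma}

\begin{proof}
We have $t^2w_aw_b\le cu^2e^{-u(a+b)}$. Only pairs with $a+b\ge r\vee r'$ contribute to $C_t(r,r')$. Each summation index that is not determined by $(r,r')$ comes with a factor $|v_{ab}(\cdot)|/t\le u$. Hence $|C_t(r,r')|\le cu^2e^{-u(r\vee r')/2}$.

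The $r$th columns of $C_t$ and $(C_t^2)^{1/2}$ have the same Euclidean norm, and it is at most $cu^{3/2}e^{-ur/4}$. Since $|dt|=t_0u^{-2}|du|$, its integral over $t$ is at most $c/(n\sqrt r)$. Therefore $\|\Sigma_t\|_2\le c\sqrt{\log n}/n$. Finally, with $\nabla=(\partial_1,\dots,\partial_s)^\top$,
\[
\Gamma_t-1=\tfrac12\nabla^\top\Sigma_t\nabla\int_0^1N(0,x\Sigma_t)\,dx ,
\]
so \eqref{bes} bounds the norm in question by $\|\Sigma_t\|_2/\sigma^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{early}]
Let $\Lambda_t$ be the law of the contribution to $V^*$ of the particles born in $(t,T]$. Consider the random probability measure
\[
\Pi_t=S_{Y(t)+\ell_t}\,\Gamma_t\,\Lambda_t\prod_{r\le s}(\kappa_t)_r^{W_r(t)}
\]
on $G^s$. We estimate its drift in total variation norm. Because of the factor $\Gamma_t$, it is smooth in $t$ and $Y(t)$, and its drift is at most a power of $n$ in every state. By Lemma \ref{regular} we need only consider regular states.

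Let the $W_r(t)$ blocks of size $r$ continue as free particles, together with those born later. In a regular state, the number alive at time $T$ is a sum of independent Bernoulli and Poisson variables with mean $w_r(T)+\tau^2\xi_r\sim n^{2\delta}$. Here we used
\begin{equation}\label{tau}
\tau^2=n^{2\delta}/w .
\end{equation}
By Chernoff's bound and Lemma \ref{noise}, $\Lambda_t\prod_r(\kappa_t)_r^{W_r}$ contains $\boldsymbol\eta^J=\boldsymbol\mu^4$, even if two blocks are removed. The error in this statement stays negligible under the differentiations below, again because of $\Gamma_t$. We may therefore apply \eqref{bes} with up to four factors.

Conditioning on whether a particle dies in $[t,t+dt]$ gives $\dot\kappa_t=-\partial\kappa_t+k(\kappa_t-1)$. The first term cancels against $\dot Y_r=W_r$. Also $\dot\Lambda_t=-\sum_r\beta_rD_r\Lambda_t$. Put $W_{ab}=W_a(W_b-1_{\{a=b\}})$ and $\partial_{ab}=\sum_rv_{ab}(r)\partial_r$, and let $D_a=E_a=\partial_a=0$ for $a>s$. By \eqref{inverse}, the drift of $\Pi_t$ is $A_t\Pi_t$ up to an error of norm $O(n^{-8})$, where
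\begin{align*}
A_t={}&\frac12\sum_{a,b}W_{ab}\bigl\{(1+E_a)(1+E_b)(1+D_{a+b})S_{v_{ab}}-1\bigr\}\\
&-k\sum_aW_aE_a-\frac12\sum_{a,b}w_aw_b(D_{a+b}+\partial_{ab})-\frac12\nabla^\top C_t\nabla .
\end{align*}
The terms with $a+b>2n^\delta/u$ are negligible in total. So only the coordinates $r\le R:=\min(s,2n^\delta/u)$ matter, and $uR\prec1$. We claim that
\begin{equation}\label{drift}
\|A_t\Pi_t\|\prec\sqrt{Rk}+R\sqrt w .
\end{equation}
To see this, multiply out the product. Expand $S_{v_{ab}}$ by Taylor's formula, to second order where it stands alone and to first order elsewhere. We sort the resulting terms by the number of their factors $E_a,E_b,D_{a+b},\partial_{ab}$, and use \eqref{bes}, \eqref{norms} and \eqref{tau} throughout.

\emph{One factor.} These terms add up to
\[
\sum_aW_a(K-1-k)E_a+\frac12\sum_{a,b}(W_{ab}-w_aw_b)(D_{a+b}+\partial_{ab}).
\]
Summation by parts gives $\sum_{a<r}\xi_aw_{r-a}\prec w\sqrt k$. Hence the coefficients of $E_r$ and $D_r$ are $\prec w\sqrt k$. Replacing $E_r$ by $-t\partial_r$ and $D_r$ by $t\partial_r$ thus costs $\prec\sqrt R\,w\sqrt k\,\tau^2\prec\sqrt{Rk}$.

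After this replacement, the part of the coefficient of $t\partial_r$ given by
\[
\sum_a\xi_a\Bigl(-w_r+w_{r-a}1_{\{a<r\}}+\frac1t\sum_bw_bv_{ab}(r)\Bigr)
\]
vanishes, since each bracket is zero by the last identity in \eqref{smol}. With $W_{r/2}=0$ for odd $r$, the rest of the coefficient is
\begin{equation}\label{rest}
W_r-\tfrac12W_{r/2}-\frac1{2t}\sum_aW_av_{aa}(r)-\xi_r(K-k)+\frac12\sum_{a+b=r}\xi_a\xi_b+\frac1{2t}\sum_{a,b}\xi_a\xi_bv_{ab}(r).
\end{equation}
The last term equals
\[
\frac u2\Bigl(2(K-k)\sum_{a\ge r}\xi_a-(K-k)^2+\sum_{j<r}\sum_{a+b=j}\xi_a\xi_b\Bigr)\prec w+w\sqrt R .
\]
So \eqref{rest} is $\prec w\sqrt R+\sqrt{wk}\prec\sqrt{wk}$. Its contribution is $\prec\sqrt R\sqrt{wk}\,\tau\prec\sqrt{Rk}$.

\emph{Two factors.} Write $\partial_{ab}$ as a combination of the $t\partial_r$ with coefficients bounded by $u$. We obtain a bounded number of sums $\sum_{r,r'}x_{rr'}O_rO'_{r'}$ with $O,O'\in\{D,E,t\partial\}$. Each $x_{rr'}$ is a weighted sum of the $W_{ab}$. Every summation index not determined by $(r,r')$ takes $\prec1/u$ values and carries a weight at most $u$.

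Since $W_{ab}\prec w^2$, we have $\|x\|_2\prec Rw^2$. Replacing $E$ by $-t\partial$ and $D$ by $t\partial$ costs $\prec Rw^2\tau^3\prec R\sqrt w$. Since $W_{ab}-w_aw_b\prec w^{3/2}$, replacing $W_{ab}$ by $w_aw_b$ costs $\prec Rw^{3/2}\tau^2\prec R\sqrt w$. By \eqref{C} the result is $\frac12\nabla^\top C_t\nabla$, which cancels the last term of $A_t$.

\emph{Three or four factors.} At least two of the factors are among $E_a,E_b,D_{a+b}$, and their indices determine $(a,b)$. The coefficient array has norm $\prec Rw^2(1+u\sqrt R)\prec Rw^2$. These terms contribute $\prec Rw^2\tau^3\prec R\sqrt w$.

\emph{Taylor remainders.} A remainder of order $j$ is $\partial_{ab}^j$ times a measure of mass at most 1. Each term has either $j=3$, or $j=2$ and a further factor $D$ or $E$. We have $\|v_{ab}\|_2\le ut\sqrt R$ and $\sum_{a,b}W_{ab}\prec k^2$. Estimating each pair $(a,b)$ separately gives $\prec k^2(u\sqrt R\,\tau)^2\tau=Rw^2\tau^3\prec R\sqrt w$.

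This proves \eqref{drift}. Its right-hand side is at most $k(\sqrt{s/k}+s/\sqrt n)\le4n^{-\varepsilon/2}/t$. Dynkin's formula, applied to the integrals of bounded functions against $\Pi_t$, now yields
\[
\|\E\Pi_T-\Pi_{t_0}\|\prec n^{-\varepsilon/2}.
\]

It remains to identify the two ends. Lemma \ref{gauss} allows us to remove the factors $\Gamma_T$ and $\Gamma_{t_0}$. We have $\ell_{t_0}=0$, and in a regular state the removal of $\ell_T$ costs at most $\|\ell_T\|_2/\sigma\prec\sqrt{sk(T)/n}\prec n^{-\varepsilon/2}$, up to a negligible error. After these removals $\E\Pi_T$ is the law of $V$. Similarly $\Pi_{t_0}$ becomes the law of $V^*$, except that there are $n$ initial particles instead of a Poisson$(n)$ number. As long as this number is within $n^{2/3}$ of $n$, the measure contains $\boldsymbol\eta$, and by \eqref{inverse} each change by one costs at most $ct_0/\sigma$. The total cost is at most $c\sqrt n\,t_0/\sigma+o(1)$, which tends to 0.
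\end{proof}

\section{The runs}

Put $k_1=k(T)$, $u_1=u(T)$ and $p=1-(1-u_1)^s$. Then $p\sim sk_1/n\prec n^{-\varepsilon}$. Call a block or particle \emph{small} if its size is at most $s$. The mean number of small free particles alive at time $T$ is $\bar U=k_1p$. Their sizes are i.i.d.\ with point probabilities $u_1(1-u_1)^{a-1}/p\sim1/s$.

A \emph{run of length} $j$ consists of $j$ small particles in a row, with sizes $a_1,\dots,a_j$ and birth times, together with heights $H_0,\dots,H_j$ for the gaps before, between and after them. A pair $(i,l)$ with $0\le i<l\le j$ is a \emph{branch} of the run if $H_i\wedge H_l$ exceeds all heights strictly between $i$ and $l$. The branch has order $a_{i+1}+\dots+a_l$ and ends at time $H_i\wedge H_l$. It begins at the largest of the intermediate heights, or at the birth time of particle $l$ if $l=i+1$. In a \emph{random run}, the pairs of size and birth time are independent and distributed as for a small free particle alive at $T$. The heights are independent of them and i.i.d.\ with $\PP(H_i>t)=T/t$, $t\ge T$.

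For each $j\ge1$ take an independent Poisson number of random runs of length $j$, with mean
\[
\alpha_j=k_1(1-p)^2p^j .
\]
For $r\le s$ let $\widetilde Z_r$ be the total length of their branches of order $r$, plus the total lifetime of the particles of size $r$ that die before $T$ in an independent free system.

\begin{prop}\label{runs}
For $n^{1/4}\le s\le n^{1/2-\varepsilon}$ we have $\dtv(\LL,\widetilde Z)\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
Condition on the coalescent up to time $T$, and assume that its state is regular. It has $K$ blocks, $U$ of them small, with $K-k_1\prec\sqrt{k_1}$ and $U-\bar U\prec\sqrt{\bar U}$. Arrange the blocks on a circle in uniformly random order. While $i$ gaps are open, let each of them close at rate $(i-1)/2$, merging its two neighbours. This continues the coalescent: the total rate is $\binom i2$, the merging pair is uniform, and given this pair the new cyclic order is again uniform. The height of a gap is the time at which it closes. The lengths of order at most $s$ accumulated after $T$ are determined by the maximal rows of small blocks and the heights of the adjacent gaps, exactly as in the definition of a run.

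We first replace these at most $2U$ heights by independent ones. Change their closing rates on $[T,1]$ from $(K(t)-1)/2$ to $k/2=1/t$. By Girsanov's formula and the inequality $x\log(x/y)-x+y\le(x-y)^2/y$, each such gap adds to the relative entropy at rate at most $(K(t)-1-k)^2/(2k)$ while it is open. Given the process $K(\cdot)$, it is open at time $t$ with probability $K(t)/K(T)$. By Lemma \ref{regular}, the relative entropy, averaged over the regular states at time $T$, is
\[
\prec\bar U\int_T^1\frac Tt\,dt\prec p .
\]
Under both laws, the probability that one of these gaps is open at time 1 is $\prec\bar UT\prec p$. By Pinsker's inequality we may take the heights i.i.d.\ with tail $T/t$.

Next we consider the numbers $N_j$ of rows of length $j$. Put $B=K-U$ and $\hat p=U/K$. The numbers of small blocks following each of the $B$ other blocks are uniformly distributed on the solutions of $x_1+\dots+x_B=U$ in nonnegative integers. They are thus i.i.d.\ variables with weights $(1-\hat p)\hat p^j$, conditioned on their sum being equal to its mean $U$.

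Without the conditioning, $N_1$ given $(N_j)_{j\ge2}$ is binomial with parameters $B-\sum_{j\ge2}N_j$ and $\hat p/(1+\hat p)$. The required value $U-\sum_{j\ge2}jN_j$ differs from its conditional mean by a centred variable of variance $O(\hat pU)=o(U)$. By the de Moivre--Laplace theorem, $\sqrt{2\pi U}$ times the conditional probability of this value is bounded and tends to 1 in probability. So the conditioning changes the law of $(N_j)_{j\ge2}$ by $o(1)$ in total variation.

The unconditioned law is multinomial. The bound $\dtv(\mathrm{Bin}(B,x),\mathrm{Poi}(Bx))\le x$, see \cite{BHJ}, shows that it is within $\hat p^2$ of the law of independent Poisson variables with means $\hat\alpha_j=K(1-\hat p)^2\hat p^j$. The relative errors of $K$ and $\hat p$ are $\prec\bar U^{-1/2}$, so
\[
\sum_{j\ge2}\bigl(\sqrt{\hat\alpha_j}-\sqrt{\alpha_j}\bigr)^2\prec\frac1{\bar U}\sum_{j\ge2}j^2k_1(2p)^j\prec p .
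\]
This bounds the squared Hellinger distance. Hence we may take $(N_j)_{j\ge2}$ to be independent Poisson variables with means $\alpha_j$, independent of the past.

Given these numbers, the small blocks are assigned to the rows uniformly at random, and all but a vanishing fraction form rows of length 1. Outside an event of vanishing probability, we can produce this assignment as follows. First declare each small block a row of length 1 with probability $1/2$. Then choose the members of the longer rows uniformly among the others. A row of length 1 lives until $H_0\wedge H_1$, so its residual lifetime has law $\lambda$. Therefore, up to $o(1)$ in total variation, $\LL$ is obtained from $V$ by a fixed Markov kernel. This kernel arranges the counted blocks in rows, draws the heights, and adds the lengths accumulated after $T$.

By Proposition \ref{early} we may apply the kernel to $V^*$ instead. The result is constructed like $\widetilde Z$, except that the number of runs of length 1 is $U^*-\sum_{j\ge2}jN_j$, with an independent Poisson$(\bar U)$ variable $U^*$. We have $\sum_{j\ge1}j\alpha_j=\bar U$ and $\alpha_1\sim\bar U\to\infty$, while $\sum_{j\ge2}jN_j$ has variance $o(\bar U)$. By the local limit theorem for Poisson laws, this number may be replaced by an independent Poisson$(\alpha_1)$ variable at cost $o(1)$.
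\end{proof}

\begin{lemma}\label{intensity}
For $r\le s$, the lengths that add up to $\widetilde Z_r$ have intensity measure $\nu_r$.
\end{lemma}

\begin{proof}
The mean number of stretches of $i$ consecutive particles in the runs is $\sum_{j\ge i}(j-i+1)\alpha_j=k_1p^i$. For $i=1$ the corresponding branches have the same intensity as the small free particles alive at $T$. For $T\le t\le t'$, the mean number of branches of order $r$ that begin before $t$ and end after $t'$ is
\[
\sum_{i=1}^rk_1\binom{r-1}{i-1}u_1^i(1-u_1)^{r-i}\Bigl(1-\frac Tt\Bigr)^{i-1}\Bigl(\frac T{t'}\Bigr)^2=w_r(t)\Bigl(\frac t{t'}\Bigr)^2 .
\]
This is the value for the free system.
\end{proof}

\section{Proof of the theorem}

Projection onto fewer coordinates does not increase total variation distances, and it maps product measures to product measures. We may therefore increase $s$ in part (i) and decrease it in part (ii), and assume
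\[
n^{7/16}\le s\le n^{7/16+\delta}.
\]
We take $\varepsilon=1/20$. Call $I\subset\{1,\dots,s\}$ \emph{sum-free} if $a+b\notin I$ for all $a,b\in I$. Part (i) follows from Proposition \ref{runs} and case (a) of the following result, with $I=\{1,\dots,s\}$.

\begin{prop}\label{late}
Let $I=I_n\subset\{1,\dots,s\}$. Assume that \textup{(a)} $s/s_n^*\to0$, or that \textup{(b)} $I$ is sum-free. Then $\dtv\bigl((\widetilde Z_r)_{r\in I},(Z^{n,r})_{r\in I}\bigr)\to0$.
\end{prop}

\begin{proof}
Put $\zeta=n^{-1/16}$. Then $1/s\le\zeta^7$, and $\alpha_j\prec\zeta^{j-8}$ for $j\le9$. Write $h_i=H_i/T$. Among the runs of length $j\ge2$ we discard those with $j\ge9$, and those with
\[
h_0\cdots h_j>B_j:=n^\delta(1+\alpha_j).
\]
For $j\le8$ we have $B_j\prec\zeta^{j-8}$, and the last event has probability at most $c(\log n)^j/B_j$. In case (a) put $\omega=s_n^*/s\to\infty$. There we also discard the runs whose third largest height exceeds $X_1=\omega(s/n)^{2/3}$. Their mean number is at most $ck_1p^2(T/X_1)^3\le c\omega^{-3}$.

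A gap is joined by a branch to at most one higher gap on each side. A run of length $j$ therefore has at most $2j-1$ branches. So the mean number of discarded branches tends to 0, and a retained run has at most 15 branches.

Let $\mathcal A$ be the intensity measure of the retained runs of length at least 2. For a branch $e$ of length $x_e$ and order $r$, let $S_e=(S_{x_e})_r$ if $r\in I$, and $S_e=1$ otherwise. Let $\Phi$ be the law of the contribution of the runs of length 1 and of the particles dead before $T$. By Lemma \ref{intensity}, the two laws to be compared are within $o(1)$ of $\Phi e^{Q}$ and $\Phi e^{Q'}$, where
\[
Q=\int\Bigl(\prod_eS_e-1\Bigr)d\mathcal A,\qquad Q'=\int\sum_e(S_e-1)\,d\mathcal A .
\]
We have $e^Q-e^{Q'}=(Q-Q')\int_0^1e^{xQ+(1-x)Q'}dx$, and the integral is a probability measure. It thus suffices to show that $\|(Q-Q')\Phi\|\to0$. Here
\[
Q-Q'=\int\sum_{|F|\ge2}\prod_{e\in F}(S_e-1)\,d\mathcal A ,
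\]
where $F$ ranges over the sets of branches of the run. The number of runs of length 1 and size $r$ is Poisson with mean $\sim n^{2\delta}$. So by Lemma \ref{noise} the product measure $\Phi$ contains $q^{15}$ in each coordinate.

Fix $j\in\{2,\dots,8\}$ and a set $F$ of at least two pairs, viewed as a graph on the gaps $0,\dots,j$. Let $\rho$ be the size of a largest forest in $F$, so that $2\le\rho\le j$. The orders of the edges of a forest are linearly independent functions of $a_1,\dots,a_j$. Hence each value of the vector of orders of $F$ has probability at most $cs^{-\rho}$. By Lemma \ref{bessel}, up to a negligible error, the contribution of $(j,F)$ to $\|(Q-Q')\Phi\|$ is at most
\begin{equation}\label{term}
c\,\alpha_js^{-\rho/2}\,\sup\Bigl\|\E\Bigl(1_F\bigotimes_{e\in F}\psi_{x_e}\Bigr)\Bigr\|_{L^2(q^{\otimes F})} .
\end{equation}
The supremum is over sizes and birth times, the expectation is over the heights, and $1_F$ indicates that the run is retained and that all pairs in $F$ are branches. We have replaced $\psi_x-1$ by $\psi_x$, which is allowed because centring is an orthogonal projection.

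Let $d_i\in\{0,1,2\}$ be the number of edges of $F$ joining $i$ to a higher gap. The function $\psi_x$ has mean 1, and a branch $e=(i,l)$ has length at most $H_i\wedge H_l$. So Lemma \ref{ratio} gives $\|\psi_{x_e}\|_{L^2}\le c(h_i\wedge h_l)^{3/2}$. The law of $h_i$ is $h^{-1}\,d\log h$ on $[1,\infty)$, and $\log h_i\le c\log n$ in a retained run. Therefore \eqref{term} is
\[
\prec\zeta^{j-8+7\rho/2}\,\Theta,\qquad \Theta=\sup_{\{1_F=1\}}\prod_{i=0}^jh_i^{3d_i/2-1}.
\]
We distinguish four cases.

If $\rho\ge4$, we use $\Theta\le B_j^2$. The bound is $\prec\zeta^{3(j-8)+7\rho/2}\le\zeta^2$.

Let $\rho=3$. Choose one upward edge at each gap with $d_i=2$, and both upward edges at the highest such gap. These edges form a forest, so at most two gaps have $d_i=2$. The highest gap of the run has $d_i=0$. Hence $\prod_ih_i^{3d_i/2-2}\le1$ and $\Theta\le B_j$. The bound is $\prec\zeta^{2(j-8)+21/2}\le\zeta^{1/2}$.

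Let $\rho=|F|=2$. Either two gaps have $d_i=1$ and a higher one has $d_i=0$, or one gap has $d_i=2$ and two higher ones have $d_i=0$. In both cases $\Theta\le1$, and the bound is $\prec\zeta^{j-1}\le\zeta$.

In the remaining case $F$ is a triangle on gaps $i<i'<l$. Its orders have the form $a,b,a+b$, so it does not contribute in case (b). In case (a) we estimate \eqref{term} more carefully. Condition on all other heights. The three lengths are $y-t_1$, $y-t_2$ and $z$, where $t_1,t_2\ge0$ are fixed, $y=H_{i'}\le X_1$ and $y+z=H_i\wedge H_l$. The density of $(y,z)$ is $2T^3y^{-2}(y+z)^{-3}$. Since $\psi_x\ge0$, we may enlarge this density and drop constraints.

Let $X\ge X_0$. On $y\in(X/2,X]$ the density is at most $cT^3X^{-2}(X+z)^{-3}$. Because $\psi_x$ has mean 1, \eqref{sharp} gives $\langle\psi_x,\psi_{x'}\rangle\le cnX^3/\sigma$ for $x,x'\le X$, as well as $\|\int_0^X\psi_x\,dx\|_{L^2}^2\le cnX^4$. Consequently
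\[
\Bigl\|\int_{t_1\vee t_2<y\le X}\psi_{y-t_1}\otimes\psi_{y-t_2}\,dy\Bigr\|_{L^2}^2\le\frac{cn^2X^7}\sigma,\qquad
\Bigl\|\int_0^\infty\frac{\psi_z\,dz}{(X+z)^3}\Bigr\|_{L^2}\le\sum_{i\ge0}\frac{c\sqrt n}{2^iX}\le\frac{c\sqrt n}X .
\]
The range $y\in(X/2,X]$ thus adds at most $cT^3n^{3/2}\sqrt{X/\sigma}$ to the norm in \eqref{term}. Since $X_0\prec T$, the range $T\le y\le X_0$ adds $\prec T^3n^{3/2}\sqrt{X_0/\sigma}$ in the same way. We sum over dyadic $X$ and use $X_1/X_0\ge n^{1/8-5\delta}$, $\alpha_j\le k_1^3s^2/n^2$ and $k_1T=2$. This bounds \eqref{term} by
\[
c\,\frac s{\sqrt n}\sqrt{\frac{X_1}\sigma}\le c\sqrt\omega\,\Bigl(\frac s{s_n^*}\Bigr)^{4/3}=c\,\omega^{-5/6}\to0 .\qedhere
\]
\end{proof}

We turn to part (ii). Let $I$ and $I'$ be the sets of integers in $(s/4,s/2]$ and $(s/2,s]$. Let $P$ be the law of $(\LL^{n,r})_{r\in I\cup I'}$, with marginals $P_1$ and $P_2$ on $I$ and $I'$. Both sets are sum-free. By Propositions \ref{runs} and \ref{late}, $P$ and $P_1\otimes P_2$ are within $o(1)$ of the laws of $\widetilde Z$ and $Z$, respectively, restricted to $I\cup I'$.

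Fix $x>0$ and $\omega\ge1$; the constants $c$ below do not depend on them. Put $X=x(s/n)^{2/3}$ and note that $1/s+\sigma=o(X)$. For a vector $z$ write $\hat z_r=z_r-2/r$. Let $\mathcal E$ be the set of vectors for which there are distinct $a,b\in I$ with
\[
\hat z_a>X,\qquad|\hat z_a-\hat z_b|\le3\omega\sigma,\qquad\hat z_{a+b}>X .
\]

We first bound $\PP(Z\in\mathcal E)$. By the bounds following \eqref{nu}, the points of size at most 1 contribute a variance of at most $c\sigma^2$ to $Z^{n,r}$. The larger points occur with probability $O(1/n)$ and contribute $O(1/n)$ to the mean. Hence
\begin{equation}\label{cheb}
\PP(|\hat Z^{n,r}|>\omega\sigma)\le c\omega^{-2}+o(1).
\end{equation}
By Bennett's inequality, the sum of the points below $X/100$ exceeds $2/r+X/2$ with probability at most $(c\sigma^2/X^2)^{50}\le n^{-10}$. Applying Mecke's formula to the larger points, we get for every Borel set $A\subset[X/2,\infty)$
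\[
\PP(\hat Z^{n,r}\in A)\le n^{-10}+\sup_{y\in\R}\nu_r\bigl((A-y)\cap[X/100,\infty)\bigr).
\]
This is at most $c/(nX^2)$ in general, and at most $c\omega\sigma/(nX^3)$ if $A$ is an interval of length $6\omega\sigma$. By independence,
\begin{equation}\label{null}
\PP(Z\in\mathcal E)\le\frac{c\,\omega s^2\sigma}{n^3X^7}\le c\,\omega x^{-7}\Bigl(\frac{s_n^*}s\Bigr)^{8/3}.
\end{equation}

Now call a run \emph{special} if it has length 2, distinct sizes in $I$, $H_1\in[3X,4X]$ and $H_0\wedge H_2>7X$. The number of special runs is Poisson with mean of order $\alpha_2(T/X)^3\asymp x^{-3}$. If there are any, choose one at random, with sizes $a$ and $b$. Its three branches have lengths at least $2X$, and those of orders $a$ and $b$ differ by at most $T\le\sigma$. With probability $1-o(1)$ no other special run contributes to the orders $a$ and $b$.

The rest of $\widetilde Z$ is independent of the special runs. In each given coordinate $r\in I$ it differs from $\widetilde Z_r$ with probability $O(1/s)$. By Proposition \ref{late} it therefore satisfies \eqref{cheb}, uniformly in $r\in I$. We conclude that, for some $c_1>0$,
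\begin{equation}\label{alt}
\PP(\widetilde Z\in\mathcal E)\ge\bigl(1-e^{-c_1x^{-3}}\bigr)(1-c\omega^{-2})-o(1).
\end{equation}

If $\liminf s/s^*_n>0$, choose first $\omega$ and then $x$ large. Since $x^{-7}=o(x^{-3})$, \eqref{null} and \eqref{alt} give $\liminf\dtv(P,P_1\otimes P_2)>0$. If $s/s_n^*\to\infty$, let $n\to\infty$ and afterwards $x\to0$ and $\omega\to\infty$. This gives $\dtv(P,P_1\otimes P_2)\to1$.

Finally we pass to an arbitrary product measure $P'=P_1'\otimes P_2'$. The triangle inequality gives $\dtv(P,P_1\otimes P_2)\le3\dtv(P,P')$, which proves the first claim of (ii). For the second claim write $P\wedge P'=gP'$, a measure of mass $\alpha=1-\dtv(P,P')$. Let $g_1P_1'$ and $g_2P_2'$ be its marginals, so that $P_1\otimes P_2\ge g_1g_2P'$. The set $\{g_1\wedge g_2\ge\alpha/4\}$ has $gP'$-mass at least $\alpha/2$, and on it $g_1g_2\ge\alpha^2g/16$. Hence
\[
1-\dtv(P,P_1\otimes P_2)\ge\alpha^3/32 .
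\]
So $\alpha\to0$ uniformly in $P'$, and the theorem is proved. \qed

\end{document}
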